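\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}
\title{The exact weak order for the discretization of the stochastic heat equation driven by impulsive noise}
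\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We discretize the linear parabolic equation
\[dX_t+AX_t\,dt=Q^{1/2}\,dZ_t,\quad X_0=x_0\in H=L^2(\cO),\quad t\in[0,T],\]
by finite elements and a $\theta$-method. The impulsive cylindrical process $Z$ has a jump size intensity $\nu$ which need not possess any moments. For bounded smooth test functions we bound the weak error by an explicit functional $\Psi(h^2+\dt)$ of $\nu$. For the heat equation with piecewise linear elements and $Q=(-\Delta)^{-\beta}$, $0\le\beta<d/2$, $d\le3$, we prove that
\[\sup_{\|\varphi\|_{C^2_b}\le1}|\E\varphi(X_h^N)-\E\varphi(X_T)|\;\asymp\;\E\big[1\wedge|X^N_h-X_T|_H^2\big]\;\asymp\;\Psi(h^2+\dt)\]
for every $\nu\neq0$ for which the solution exists in $H$. In particular, for $p$-stable white noise the exact order in $h^2+\dt$ is $\min\{p,1-pd/4\}$, with a logarithmic factor precisely when $p=4/(4+d)$.
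\end{abstract}

\noindent
{\small\textsl{2020 MSC:} Primary: 60H15, 65M60; Secondary: 60H35, 60G51, 60G52, 65C30.\medskip\\
\textsl{Key words and phrases:} Weak order, lower bound, stochastic heat equation, impulsive cylindrical process, heavy tails, finite element, Euler scheme.}

\section{Introduction}
The subject of this paper is the speed at which the law of a numerical approximation approaches the law of the solution of a parabolic equation with jumps. Let $\cO\subset\R^d$ be open and bounded, let $H=L^2(\cO)$, and consider
\begin{equation}\label{sde}
dX_t+AX_t\,dt=Q^{1/2}\,dZ_t,\quad X_0=x_0\in H,\quad t\in[0,T].
\end{equation}
The operator $A$ is self-adjoint and strictly positive with compact inverse, $Q$ is bounded, symmetric and nonnegative, and $Z$ is an impulsive cylindrical process with jump size intensity $\nu$. The model case is the stochastic heat equation, where $A=-\Delta$ with Dirichlet boundary conditions. Let $X^N_h$ be the approximation of $X_T$ obtained from finite elements of mesh size $h$ and a $\theta$-method with step $\dt=T/N$. Throughout we put $\eps:=h^2+\dt$ and assume $\eps\le1$.

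For Wiener noise, Debussche and Printems \cite{DP} proved that
\begin{equation}\label{order}
|\E\varphi(X^N_h)-\E\varphi(X_T)|\le C\eps^\gamma,\qquad\varphi\in C_b^2(H),
\end{equation}
for all $\gamma<1-\alpha+\beta$, provided that $\Tr A^{-\alpha}<\infty$ and $A^\beta Q$ is bounded for some $\beta\in(\alpha-1,\alpha]$. Lindner and Schilling \cite{LS} obtained the same range of $\gamma$ for \eqref{sde} when $\int\max(|\sigma|,\sigma^2)\,\nu(d\sigma)<\infty$, under an extra condition on $D^2\varphi$. They also treated heavy tails for smoothing $Q$ and a truncated scheme. In terms of
\[\kappa:=\tfrac12(\alpha-\beta)^+,\]
their range is $\gamma<1-2\kappa$. Kov\'acs, Lindner and Schilling \cite{KLS} allowed general square integrable L\'evy noise and reached $\gamma=1-2\kappa$ up to a logarithm; see also \cite{BS,LPS}. Closest to our work is the paper \cite{AL1} of Andersson and Lindner on noise of $p$-stable type, $1<p<2$. In the present notation their exponents correspond to $\gamma<1-p\kappa$ with $\kappa<1/2$. Semilinear equations with square integrable noise are studied in \cite{AL2,CHLW}. All of these results are upper bounds. Lower bounds for weak errors are known for examples with Wiener noise \cite{CJK,JK}.

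We identify the quantity which governs the weak error for \eqref{sde}. It is a function $\Psi(\eps)$, defined in \eqref{psi}, which for $\kappa<1/2$ satisfies
\[\Psi(\eps)\asymp\int_\R\min\Big\{\eps^{1-2\kappa}\sigma^2,\ (\eps|\sigma|)^{\frac1{1+\kappa}},\ 1\Big\}\,\nu(d\sigma).\]
Theorem~\ref{upper} bounds the weak error by $C\Psi(\eps)$. For $\kappa<1/2$ it applies to every L\'evy measure. It also covers $\kappa\ge1/2$, for instance white noise in dimensions two and three, where $\E|X_T|_H^2=\infty$. If the small jumps have a $p$-th moment, $p\kappa<1$, and the large jumps have a $q$-th moment, then \eqref{order} holds with
\begin{equation}\label{gamma}
\gamma=\min\Big\{1-p\kappa,\ \frac1{1+\kappa},\ q\Big\},
\end{equation}
the endpoint included. Under the hypotheses of \cite{LS} with $\beta<\alpha$ this gives $\gamma=1-(\alpha-\beta)/2$. For white noise on an interval we get $3/4$ in place of any number below $1/2$.

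Theorem~\ref{lower} shows that the bound is exact. For the heat equation with piecewise linear elements and $Q=(-\Delta)^{-\beta}$, $0\le\beta<d/2$, the largest weak error over the unit ball of $C^2_b(H)$ is comparable to $\Psi(\eps)$. This holds for each individual $\nu\ne0$, and both when the spatial error dominates and when the temporal error does. The truncated mean square error has the same size. In this form, the rule that the weak order is twice the strong order holds without any moments.

The main technical difference from \cite{LS} is the error expansion. We interpolate between two infinitely divisible laws, as in Houdr\'e, P\'erez-Abreu and Surgailis \cite{HPS}, and we compensate a jump only when the semigroup has had time to make it small. After a dilation of the noise the same expansion yields lower bounds. The delicate point is then to detect the time discretization of a large jump from the law alone. We show that the numerical heat kernel keeps a definite distance from the cone of all exact heat kernels, and we use this distance as a test function.

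Three limitations remain. We prove no lower bound for $\beta\ge d/2$. For $\kappa\ge1$, which for the Laplacian requires $d\ge4$, we restrict the step size. In the borderline case $\beta=\alpha$ we reduce the logarithm of \cite{KLS} to its square root but do not remove it, see Appendix~\ref{appB}.

\section{Impulsive cylindrical process}\label{noise}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm of $H$, and $\|\cdot\|$, $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms. Let $(e_k)$ be an orthonormal basis of eigenvectors of $A$ with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. The kernel of a Hilbert--Schmidt operator $B$ is $B\delta_\xi:=\sum_ke_k(\xi)Be_k$, a series converging in $L^2(\cO,d\xi;H)$. It satisfies
\begin{equation}\label{kernel}
\int_\cO|B\delta_\xi|^2\,d\xi=\|B\|_\HS^2,\qquad\int_\cO B\delta_\xi\,d\xi=B\one .
\end{equation}

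Let $\nu$ be a L\'evy measure on $\R$, so $\nu(\{0\})=0$ and $\int1\wedge\sigma^2\,\nu(d\sigma)<\infty$, and let $b\in\R$. Let $\pi$ be a Poisson random measure on $(0,T)\times\cO\times\R$ with intensity $\mu=dt\,d\xi\,\nu(d\sigma)$, and put $\hat\pi=\pi-\mu$. The impulsive cylindrical process with jump size intensity $\nu$ and drift $b$ is, informally,
\[Z_t(d\xi)=bt\,d\xi+\int_0^t\!\!\int_{|\sigma|\le1}\sigma\,\hat\pi(ds,d\xi,d\sigma)+\int_0^t\!\!\int_{|\sigma|>1}\sigma\,\pi(ds,d\xi,d\sigma).\]
If $\nu$ has a second moment and $b=-\int_{|\sigma|>1}\sigma\,\nu(d\sigma)$, this is the martingale of \cite{LS} and \cite[Ch.~7.2]{PZ}.

Fix $\kappa\ge0$. For $0<\eps\le1$ define
\begin{equation}\label{psi}
\psi_\eps(\sigma):=\begin{cases}\displaystyle\int_0^\eps1\wedge(\sigma^2t^{-2\kappa})\,dt,&|\sigma|\le\eps^\kappa,\\[2mm]
1\wedge(\eps|\sigma|)^{\frac1{1+\kappa}},&|\sigma|>\eps^\kappa,\end{cases}
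\qquad\Psi(\eps):=\int_\R\psi_\eps(\sigma)\,\nu(d\sigma).
\end{equation}
Both expressions equal $\eps$ at $|\sigma|=\eps^\kappa$. Hence $\psi_\eps(\sigma)$ is nondecreasing in $\eps$ and in $|\sigma|$, while $\psi_\eps(\sigma)/\sigma^2$ is nonincreasing in $|\sigma|$. Our only condition on $\nu$ is
\begin{equation}\label{AssNu}
\Psi(1)<\infty.
\end{equation}
It is automatic for $\kappa<1/2$. It means $\int_{|\sigma|\le1}\sigma^2\log(1/|\sigma|)\,\nu(d\sigma)<\infty$ for $\kappa=1/2$, and $\int_{|\sigma|\le1}|\sigma|^{1/\kappa}\,\nu(d\sigma)<\infty$ for $\kappa>1/2$. By dominated convergence it implies $\Psi(\eps)\to0$ as $\eps\to0$. Integrating only over a set of jump sizes bounded away from zero, we also find
\begin{equation}\label{PsiLow}
\Psi(\eps)\ge c_\nu\,\eps^{\frac1{1+\kappa}}\quad\text{with }c_\nu>0\text{ if }\nu\ne0.
\end{equation}

Let $\Phi$ be a measurable operator valued function on $(0,T)$ with $\|\Phi(t)\|_\HS\le Ct^{-\kappa}$ and $|\Phi(t)\one|\le C$. As usual, $\int_0^T\Phi(T-s)\,dZ_s$ is the limit in probability, as $\delta\downarrow0$, of
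\begin{equation}\label{trunc}
\int_{\{|\sigma|>\delta\}}\sigma\,\Phi(T-s)\delta_\xi\,\pi(ds,d\xi,d\sigma)+\Big(b-\int_{\delta<|\sigma|\le1}\sigma\,\nu(d\sigma)\Big)\int_0^T\Phi(t)\one\,dt .
\end{equation}
To identify the limit we label each jump by its age $t=T-s$, and we keep the letter $\pi$ for the reflected random measure. Put
\[\cS:=\{(t,\xi,\sigma):|\sigma|\le(t\wedge1)^\kappa\},\qquad b(t):=b-\int_{(t\wedge1)^\kappa<|\sigma|\le1}\sigma\,\nu(d\sigma).\]
The definition of $\psi_1$ gives
\begin{equation}\label{mass}
\mu(\cS^c)+\int_\cS\sigma^2t^{-2\kappa}\,d\mu+\int_0^T|b(t)-b|\,dt\le C\Psi(1).
\end{equation}
So for every measurable $H$-valued $f$ with $\int_\cS|f|^2d\mu<\infty$ we may define
\[\cI(f):=\int_\cS f\,d\hat\pi+\int_{\cS^c}f\,d\pi ,\]
the sum of an $L^2$-integral and an almost surely finite sum. Compensating the part of \eqref{trunc} which comes from $\cS$, and using \eqref{kernel} and \eqref{mass}, we see that the limit exists and equals
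\begin{equation}\label{integral}
\int_0^T\Phi(T-s)\,dZ_s=\cI\big(\sigma\Phi(t)\delta_\xi\big)+\int_0^Tb(t)\Phi(t)\one\,dt.
\end{equation}

\section{Notation, assumptions and preliminary results}
Let $V_h\subset D(A^{1/2})$ be finite dimensional and let $P_h$ be the orthogonal projection of $H$ onto $V_h$. Define $A_h:V_h\to V_h$ by $\langle A_hu,v\rangle=\langle A^{1/2}u,A^{1/2}v\rangle$. Put $S(t)=\e^{-tA}$, $S_h(t)=\e^{-tA_h}$ and $R_h(t)=S_h(t)P_h-S(t)$.

\medskip\noindent
{\bf Assumptions:}
\begin{itemize}
\item[(A1)] There are $\alpha>0$ and $\beta\ge0$, $\beta\ne\alpha$, such that $\#\{k:\lambda_k\le\lambda\}\le C\lambda^\alpha$ for all $\lambda>0$ and $A^{\beta/2}Q^{1/2}$ is bounded.
\item[(A2)] $\|R_h(t)\|\le Ch^2/t$ for all $t>0$.
\item[(A3)] $\nu$ satisfies \eqref{AssNu} with $\kappa=\frac12(\alpha-\beta)^+$.
\item[(A4)] If $\kappa\ge1$, the step sizes satisfy $\dt\,\|A_h\|\le C$.
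\end{itemize}
The hypotheses of \cite{LS} with $\beta<\alpha$ imply these. Indeed, $\Tr A^{-\alpha}<\infty$ gives the eigenvalue bound, boundedness of $A^\beta Q$ gives that of $A^{\beta/2}Q^{1/2}$ by interpolation, and a negative $\beta$ can be replaced by $0$. For the Dirichlet Laplacian one can take $\alpha=d/2$. In that case (A2) is the classical estimate for nonsmooth data, valid for standard elements on convex polytopes \cite[Ch.~3]{Th}.

Unless stated otherwise, the constants $c,C>0$ \emph{do not depend on $h$, $\dt$, $\nu$, $b$, $x_0$ or the test function}. We denote by $C^{1,1}_b(H)$ the space of Fr\'echet differentiable $\varphi:H\to\R$ with
\[\|\varphi\|_{1,1}:=\sup|\varphi|+\sup|D\varphi|+\operatorname{Lip}(D\varphi)<\infty .\]
It contains $C^2_b(H)$ isometrically. We shall also need the smaller norm
\[[\varphi]:=\sup|\varphi|+\sup|D\varphi|+\sup_{x\ne0}|D\varphi(x)-D\varphi(0)|/|x|.\]

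\begin{lem}\label{HS}
Let $m>\kappa$ and $t>0$. Let $F=\chi(A)$ or $F=\chi(A_h)P_h$, where $|\chi(\lambda)|\le(1+t\lambda)^{-m}$ on the respective spectrum. Then $\|FBQ^{1/2}\|_\HS\le C\|B\|\,t^{-\kappa}$ for every bounded operator $B$.
\end{lem}
\begin{proof}
By the min-max principle the $k$-th eigenvalue of $A_h$ is at least $\lambda_k$. The singular values therefore satisfy $s_k(F)\le(1+t\lambda_k)^{-m}$ and $s_k(BQ^{1/2})\le C\|B\|\lambda_k^{-\beta/2}$. Horn's inequality states that $\|B_1B_2\|_\HS^2\le\sum_ks_k(B_1)^2s_k(B_2)^2$ for compact $B_1,B_2$ \cite[Ch.~II.4]{GK}. For $\beta=0$ we use $\|B_1B_2\|_\HS\le\|B_1\|_\HS\|B_2\|$ instead. It remains to group the eigenvalues dyadically:
\[\sum_k\lambda_k^{-\beta}(1+t\lambda_k)^{-2m}\le C\sum_{j\in\mathbb Z,\;2^j\ge\lambda_1}2^{j(\alpha-\beta)}(1+t2^j)^{-2m}\le Ct^{-2\kappa}.\qedhere\]
\end{proof}

We apply the lemma to $S(t)$ and to the two terms of the standard identity $R_h(2t)=S_h(t)P_hR_h(t)+R_h(t)S(t)$. Together with (A2) this gives
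\begin{equation}\label{space}
\|S(t)Q^{1/2}\|_\HS\le Ct^{-\kappa},\qquad\|R_h(t)Q^{1/2}\|_\HS\le Ch^2t^{-1-\kappa}.
\end{equation}
In particular, the mild solution $X_T=S(T)x_0+\int_0^TS(T-s)Q^{1/2}\,dZ_s$ of \eqref{sde} is well defined.

\section{Approximation scheme}
Fix $\theta\in(1/2,1]$ and let $t_n=n\dt$. The scheme of \cite{DP,LS} is given by $X_h^0=P_hx_0$ and
\[X_h^{n+1}-X_h^n+\dt\,A_h\big(\theta X_h^{n+1}+(1-\theta)X_h^n\big)=P_hQ^{1/2}(Z_{t_{n+1}}-Z_{t_n}).\]
The right side is the integral of the finite rank operator $P_hQ^{1/2}$ over $(t_n,t_{n+1}]$. No jumps are removed. With
\[r(z):=\frac{1-(1-\theta)z}{1+\theta z},\qquad r_n(z):=\frac{r(z)^{n-1}}{1+\theta z},\qquad\tilde S(t):=r_n(\dt A_h)P_h\quad\text{for }t_{n-1}\le t<t_n,\]
the recursion is solved by $X_h^N=r(\dt A_h)^NP_hx_0+\int_0^T\tilde S(T-s)Q^{1/2}\,dZ_s$.

Let $m=1$ and $z\ge0$ if $\kappa<1$. If $\kappa\ge1$, let $m=\kappa+1$ and let $z$ range over the bounded interval allowed by (A4). The estimates \eqref{r1} and \eqref{r2} below are of a classical type \cite[Ch.~7]{Th}. The second order estimate \eqref{r3} is needed only for the lower bound.

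\begin{lem}\label{scalar}
Let $u\in[n-1,n]$, $u_n:=n-1+\theta$ and $w_n:=\sqrt{(2\theta-1)n}$. Then
\begin{align}
|r_n(z)|\le C(1+nz)^{-m},\quad|r(z)^n-\e^{-nz}|&\le C/n,\quad|r_n(z)-\e^{-uz}|\le Cz,&&n\ge1,\label{r1}\\
|r_n(z)-\e^{-uz}|&\le Cn^{-1}(1+nz)^{-m},&&n\ge2,\label{r2}\\
|r_n(z)-\e^{-u_nz}\cosh(w_nz)|&\le Cn^{-2}(1+nz)^{-m},&&n\ge4.\label{r3}
\end{align}
\end{lem}
\begin{proof}
The case $n=1$ is immediate, so let $n\ge2$. Note that $u_n-w_n\ge n/4$ for $n\ge4$.

For $z\le1$ we have $0<r(z)\le\e^{-z/2}$, so all functions being compared lie in $(0,\e^{-nz/4}]$. Moreover $\log r(z)=-z+(\theta-\frac12)z^2+O(z^3)$, whence
\[\log r_n(z)=-u_nz+\tfrac12w_n^2z^2+O(z^2+nz^3).\]
Since $\log\cosh x=x^2/2+O(x^4)$ on $\R$, the logarithms of the two functions in \eqref{r3} differ by $O(z^2+nz^3+n^2z^4)$. For $r_n(z)$ and $\e^{-uz}$ the difference is $O(z+nz^2)$, and for $r(z)^n$ and $\e^{-nz}$ it is $O(nz^2)$. Now use $|\e^x-\e^y|\le|x-y|\max(\e^x,\e^y)$.

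For $z\ge1$ we have $|r(z)|\le\e^{-c}$, because $\theta>1/2$. Thus $|r_n(z)|$ and each of the exponential comparison functions are at most $C\e^{-cn}/z$, which suffices.
\end{proof}

\begin{lem}\label{oper}
Put $R(t):=\tilde S(t)-S(t)$ and $\rho(t):=\|R(t)Q^{1/2}\|_\HS$. For $0<t<T$,
\begin{equation}\label{op}
\|\tilde S(t)Q^{1/2}\|_\HS\le C(t\vee\dt)^{-\kappa},\qquad\|R(t)\|\le C\Big(1\wedge\frac\eps t\Big),\qquad\rho(t)\le Ct^{-\kappa}\Big(1\wedge\frac\eps t\Big).
\end{equation}
Furthermore $\|r(\dt A_h)^NP_h-S(T)\|\le C\eps$. If $\beta>\alpha$, then $\int_0^T\rho(t)\,dt\le C\eps$.
\end{lem}
\begin{proof}
The first bound follows from \eqref{r1} and Lemma~\ref{HS}. For $t\le\eps$ the next two follow from the triangle inequality. For $t>\eps$ write $R=(\tilde S-S_hP_h)+R_h$. Apply \eqref{r2} and Lemma~\ref{HS} to the first term, and (A2) and \eqref{space} to the second. The bound for $r(\dt A_h)^NP_h-S(T)$ follows from \eqref{r1} and (A2).

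For the last claim let $v=\e\,S_h(1/\lambda_k)P_he_k$. Then $|v-e_k|\le Ch^2\lambda_k$, $|A_hv|\le\lambda_k$ and
\[R(t)e_k=\tilde S(t)(e_k-v)+\big(\tilde S(t)-S_h(t)\big)v+\e\,R_h(t+1/\lambda_k)e_k .\]
By \eqref{r1} and (A2) each term is $O(\eps\lambda_k)$. Hence
\begin{equation}\label{eig}
|R(t)e_k|\le C\eps\min(\lambda_k,1/t).
\end{equation}
If $0<2\delta<(\beta-\alpha)\wedge2$, we obtain $\rho(t)^2\le C\sum_k\lambda_k^{-\beta}|R(t)e_k|^2\le C\eps^2t^{2\delta-2}\sum_k\lambda_k^{2\delta-\beta}$, and the last series converges.
\end{proof}

Finally we rewrite both random variables by means of \eqref{integral}:
\begin{equation}\label{rep}
X_T=a+\cI(f),\qquad X^N_h=\tilde a+\cI(\tilde f).
\end{equation}
Here $f=\sigma g(t,\xi)$, $\tilde f=\sigma\tilde g(t,\xi)$ and
\begin{align*}
g(t,\xi)&:=S(t)Q^{1/2}\delta_\xi,&a&:=S(T)x_0+\int_0^Tb(t)S(t)Q^{1/2}\one\,dt,\\
\tilde g(t,\xi)&:=\tilde S(t)Q^{1/2}\delta_\xi,&\tilde a&:=r(\dt A_h)^NP_hx_0+\int_0^Tb(t)\tilde S(t)Q^{1/2}\one\,dt.
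\end{align*}

\section{Error expansion}
In this section $a,\tilde a\in H$ are arbitrary, and $f,\tilde f$ are arbitrary measurable $H$-valued functions which are square integrable on $\cS$. For $\phi\in C_b^{1,1}(H)$ set
\begin{equation}\label{L}
\cL\phi:=\langle D\phi(0),\tilde a-a\rangle+\int\Big\{\phi(\tilde f)-\phi(f)-\one_\cS\langle D\phi(0),\tilde f-f\rangle\Big\}\,d\mu .
\end{equation}
By the mean value theorem, the modulus of the integrand is at most
\begin{equation}\label{dom}
2[\phi]\,\big(1\wedge|\tilde f-f|\big)\ \text{ on }\cS^c,\qquad[\phi]\,|\tilde f-f|\,\big(|f|+|\tilde f|\big)\ \text{ on }\cS,
\end{equation}
so the integral converges. For $u\in[0,1]$ let $\cI'_{1-u}$ and $\cI''_u$ be defined like $\cI$, from two independent Poisson random measures with intensities $(1-u)\mu$ and $u\mu$. Put
\[Y_u:=(1-u)a+u\tilde a+\cI'_{1-u}(f)+\cI''_u(\tilde f).\]
The following formula is a Hilbert space version of the interpolation identity in \cite{HPS}.

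\begin{thm}\label{errorRep}
For every $\varphi\in C^{1,1}_b(H)$,
\[\E\varphi\big(\tilde a+\cI(\tilde f)\big)-\E\varphi\big(a+\cI(f)\big)=\int_0^1\E\,\cL\big(\varphi(Y_u+\cdot\,)\big)\,du .\]
\end{thm}
\begin{proof}
Suppose first that $\mu$ has finite mass $M$. Put
\[\Pi_u=(1-u)\,\mu\circ f^{-1}+u\,\mu\circ\tilde f^{-1},\qquad a_u=(1-u)\Big(a-\int_\cS f\,d\mu\Big)+u\Big(\tilde a-\int_\cS\tilde f\,d\mu\Big).\]
Then $Y_u-a_u$ has a compound Poisson law, and
\[\E\varphi(Y_u)=\e^{-M}\sum_{n\ge0}\frac1{n!}\int_H\varphi(a_u+y)\,\Pi_u^{*n}(dy).\]
The differentiated series converges uniformly in $u$, so
\[\frac d{du}\E\varphi(Y_u)=\E\langle D\varphi(Y_u),a_1-a_0\rangle+\E\int\big\{\varphi(Y_u+\tilde f)-\varphi(Y_u+f)\big\}\,d\mu=\E\,\cL\big(\varphi(Y_u+\cdot\,)\big).\]
Integration over $u$ gives the assertion.

In general, restrict $\mu$ to $\cS^c\cup\{|\sigma|>1/j\}$, a set of finite measure. For each $u$ the corresponding random variables converge to $Y_u$ in probability as $j\to\infty$. Since $[\varphi(y+\cdot\,)]\le\|\varphi\|_{1,1}$ for all $y$, the bound \eqref{dom} allows us to pass to the limit by dominated convergence.
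\end{proof}

\section{Weak order of convergence}
Put $\eps_*:=\eps\log(\e/\eps)$ if $\beta<\alpha$, and $\eps_*:=\eps$ if $\beta>\alpha$.

\begin{thm}\label{upper}
Assume (A1)--(A4). For all $\varphi$ with $\|\varphi\|_{1,1}\le1$,
\[|\E\varphi(X^N_h)-\E\varphi(X_T)|+\E\big[1\wedge|X_h^N-X_T|^2\big]\le C\Big(\Psi(\eps)+(|x_0|+|b|)\,\eps_*\Big).\]
If $\nu\ne0$, the right side is at most $C'\Psi(\eps)$, where $C'$ depends also on $\nu$, $b$ and $|x_0|$.
\end{thm}
\begin{proof}
We use the representation \eqref{rep}. Let $J_\sigma(\phi)$ be the integral of the expression in braces in \eqref{L} with respect to $dt\,d\xi$. Thus
\[\cL\phi=\langle D\phi(0),\tilde a-a\rangle+\int_\R J_\sigma(\phi)\,\nu(d\sigma).\]
We shall prove that
\begin{equation}\label{Lbound}
|J_\sigma(\phi)|\le C[\phi]\,\psi_\eps(\sigma),\qquad|\cL\phi|\le C[\phi]\Big(\Psi(\eps)+(|x_0|+|b|)\eps_*\Big).
\end{equation}
By \eqref{dom}, \eqref{kernel} and the Cauchy--Schwarz inequality in $\xi$, we have $|J_\sigma(\phi)|\le C[\phi](I+II)$, where
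\[I:=\int_0^T\one_{\{(t\wedge1)^\kappa<|\sigma|\}}\big(1\wedge|\sigma|\rho(t)\big)\,dt,\qquad II:=\sigma^2\int_0^T\one_{\{(t\wedge1)^\kappa\ge|\sigma|\}}\,t^{-\kappa}\rho(t)\,dt .\]

Suppose that $\beta>\alpha$, so $\kappa=0$. By Lemma~\ref{oper}, $I=0$ and $II\le C\eps\sigma^2$ for $|\sigma|\le1$, while $II=0$ and $I\le C(1\wedge\eps|\sigma|)$ for $|\sigma|>1$. Also $b(t)=b$, so $|\tilde a-a|\le C\eps(|x_0|+|b|)$. This proves \eqref{Lbound}.

Now let $\beta<\alpha$ and put $\tau=|\sigma|^{1/\kappa}$. We use \eqref{op}.
\begin{itemize}
\item[(i)] If $|\sigma|\le\eps^\kappa$, then $\tau\le\eps$ and $\psi_\eps(\sigma)=\tau+\sigma^2\int_\tau^\eps t^{-2\kappa}dt\ge\sigma^2\eps^{1-2\kappa}$. Therefore
\[I+II\le\tau+C\sigma^2\int_\tau^\eps t^{-2\kappa}\,dt+C\sigma^2\eps\int_\eps^\infty t^{-1-2\kappa}\,dt\le C\psi_\eps(\sigma).\]
\item[(ii)] If $|\sigma|>\eps^\kappa$, then $I\le T$, and $I$ is also bounded by a multiple of
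\begin{equation}\label{large}
\int_0^\infty1\wedge\big(|\sigma|\eps t^{-1-\kappa}\big)\,dt=(1+1/\kappa)\,(\eps|\sigma|)^{\frac1{1+\kappa}}.
\end{equation}
So $I\le C\psi_\eps(\sigma)$. Moreover $II\le C\sigma^2\eps\int_\tau^\infty t^{-1-2\kappa}dt\le C\eps\le C\psi_\eps(\sigma)$.
\item[(iii)] For the drift we use the operator norm of $R(t)$, which is possible because $Q^{1/2}\one\in H$:
\[|\tilde a-a|\le C(|x_0|+|b|)\eps_*+C\int_{|\sigma|\le1}\int_0^\tau|\sigma|\Big(1\wedge\frac\eps t\Big)\,dt\;\nu(d\sigma).\]
Here $\tau\le1$, so the inner integral is bounded both by $\tau$ and by \eqref{large}. Hence it is at most $C\psi_\eps(\sigma)$.
\end{itemize}
This proves \eqref{Lbound}, and Theorem~\ref{errorRep} yields the bound for the weak error.

The proof of \eqref{Lbound} used only the differences $\tilde a-a$ and $\tilde g-g$, and the bound $Ct^{-\kappa}$ for the $L^2(d\xi)$-norms of $g$ and $\tilde g$. It therefore remains valid after the substitution
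\begin{equation}\label{subst}
(a,f,\tilde a,\tilde f)\longmapsto(0,\,0,\,\tilde a-a,\,\tilde f-f).
\end{equation}
Theorem~\ref{errorRep} with $\varphi(x)=1-\e^{-|x|^2}\ge\frac12(1\wedge|x|^2)$ now bounds the truncated mean square error. The last assertion follows from \eqref{PsiLow}.
\end{proof}

\begin{cor}
Assume (A1), (A2) and (A4). Let $0<p\le2$, $p\kappa<1$ and $q>0$, and suppose that
\[\int_{|\sigma|\le1}|\sigma|^p\,\nu(d\sigma)+\int_{|\sigma|>1}|\sigma|^q\,\nu(d\sigma)<\infty .\]
Then the weak error is $O(h^{2\gamma}+(\dt)^\gamma)$ for all $\varphi\in C^{1,1}_b(H)$, with $\gamma$ given by \eqref{gamma}.
\end{cor}
\begin{proof}
For $|\sigma|\le\eps^\kappa$ we have $\psi_\eps(\sigma)\le\int_0^\eps|\sigma|^pt^{-p\kappa}dt\le C\eps^\gamma|\sigma|^p$. For $\eps^\kappa<|\sigma|\le1$ and $p'=\max\{p,\frac1{1+\kappa}\}$,
\[\psi_\eps(\sigma)=\eps\,(|\sigma|\eps^{-\kappa})^{\frac1{1+\kappa}}\le\eps\,(|\sigma|\eps^{-\kappa})^{p'}\le\eps^\gamma|\sigma|^p.\]
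For $|\sigma|>1$ we have $\psi_\eps(\sigma)\le(\eps|\sigma|)^\gamma\le\eps^\gamma|\sigma|^q$. So (A3) holds and $\Psi(\eps)+\eps_*=O(\eps^\gamma)$.
\end{proof}

\section{Optimality of the weak order}
We now specialize to the stochastic heat equation.

\medskip\noindent
{\bf Assumptions:}
\begin{itemize}
\item[(H1)] $\cO$ is a bounded convex polytope, $A=-\Delta$ with Dirichlet boundary conditions, and $Q=A^{-\beta}$ with $0\le\beta<d/2$. Thus (A1) holds with $\alpha=d/2$, and $\kappa=d/4-\beta/2>0$.
\item[(H2)] $V_h\subset H^1_0(\cO)$ is the space of continuous piecewise affine functions on a triangulation whose simplices have diameter at most $h$ and contain a ball of radius $ch$.
\end{itemize}
For $d\le3$ we have $\kappa<1$, so (A4) is void.

\begin{thm}\label{lower}
Assume (H1), (H2) and (A2)--(A4), and let $\nu\ne0$. There are $c',C',\eps_0>0$, depending also on $\nu$, $b$ and $x_0$, such that for $\eps=h^2+\dt\le\eps_0$ both
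\[\sup_{\|\varphi\|_{1,1}\le1}|\E\varphi(X_h^N)-\E\varphi(X_T)|\qquad\text{and}\qquad\E\big[1\wedge|X^N_h-X_T|^2\big]\]
lie between $c'\Psi(\eps)$ and $C'\Psi(\eps)$.
\end{thm}

Let $G(t,\eta,\xi)$ be the Dirichlet heat kernel of $\cO$. Then $g(t,\xi)=A^{-\beta/2}G(t,\cdot,\xi)$ is defined for all $t>0$ and $\xi\in\cO$. The possible contributions of a single jump to the exact solution lie in the cone
\[\cC:=\{\sigma g(s,\eta):\sigma\in\R,\ s>0,\ \eta\in\cO\}\subset H.\]
Fix a closed ball $K\subset\cO$. The next lemma is proved in Appendix~\ref{appA}.

\begin{lem}\label{geom}
There are $c>0$ and $0<\tau_0<1\wedge T$ such that for all $\xi\in K$ and $0<t\le\tau_0$:
\begin{itemize}
\item[(a)] $|(\Id-S(\tau))^{1/2}g(t,\xi)|\ge c\,t^{-\kappa}$ for all $\tau\ge t$;
\item[(b)] $|(\Id-P_h)g(t,\xi)|\ge c\,t^{-\kappa}(1\wedge h^2/t)$;
\item[(c)] $\dist\big(\frac12g(t-w,\xi)+\frac12g(t+w,\xi),\,\cC\big)\ge c\,(w/t)^2\,t^{-\kappa}$ for $0<w\le\tau_0t$.
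\end{itemize}
\end{lem}

We use it to construct one test function which detects jumps of all sizes. Note that if $D\phi(0)=0$, then $J_\sigma(\phi)=\int_0^T\!\int_\cO\{\phi(\sigma\tilde g)-\phi(\sigma g)\}\,d\xi\,dt$.

\begin{prop}\label{test}
There is $\eps_1>0$ such that for all $h,\dt$ with $\eps\le\eps_1$ there exists $\phi\in C_b^{1,1}(H)$, independent of $\nu$, $b$ and $x_0$, with
\begin{equation}\label{adm}
\|\phi\|_{1,1}\le C,\qquad D\phi(0)=0,\qquad[\phi(y+\cdot\,)-\phi]\le C(1\wedge|y|)\quad\text{for }y\in H,
\end{equation}
and $J_\sigma(\phi)\ge c\,\psi_\eps(\sigma)$ for all $\sigma\in\R$. Moreover,
\[W_\sigma:=\int_0^T\!\!\int_\cO1\wedge\big(\sigma^2|\tilde g-g|^2\big)\,d\xi\,dt\ge c\,\psi_\eps(\sigma),\qquad\sigma\in\R.\]
\end{prop}
\begin{proof}
For $\|B\|\le1$ let $\phi_B(x)=\e^{-|Bx|^2}-1$. Test functions of this kind are used in \cite{CJK,JK}. The first three derivatives of $\phi_B$ are bounded uniformly in $B$, so $\phi_B$ satisfies \eqref{adm}. We have $\frac12(1\wedge s)\le1-\e^{-s}\le s$ for $s\ge0$, and $1\wedge|x+y|^2\le2(1\wedge|x|^2)+2|y|^2$. Consequently
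\begin{equation}\label{M}
\min\{J_\sigma(\phi_B),W_\sigma\}\ge M_\sigma(B):=\frac12\int_0^T\!\!\int_\cO1\wedge(\sigma^2|Bg|^2)\,d\xi\,dt-\sigma^2\int_0^T\|B\tilde S(t)Q^{1/2}\|_\HS^2\,dt .
\end{equation}

\emph{Step 1: the numerical kernel stays away from $\cC$.} We claim that there are $n_0\ge4$ and $c_0\in(0,1]$ with the following property. If $h^2\le c_0\dt$ and $n_0\eps\le t\le\tau_0/2$, then
\begin{equation}\label{away}
\dist(\tilde g(t,\xi),\cC)\ge c_1\eps\,t^{-1-\kappa}
\end{equation}
for all $\xi$ in a subset of $K$ of at least half its measure.

Let $t_{n-1}\le t<t_n$, so that $n>n_0$. Put $t^*=u_n\dt$ and $w=w_n\dt$. Then $t^*\le\tau_0$, the numbers $t^*$ and $t^*\pm w$ are comparable to $t$, and $(w/t^*)^2\asymp1/n\asymp\eps/t$. The implied constants do not depend on $n_0$ or $c_0$. For large $n_0$, Lemma~\ref{geom}(c) shows that $\frac12g(t^*-w,\xi)+\frac12g(t^*+w,\xi)$ has distance at least $2c_1\eps t^{-1-\kappa}$ from $\cC$ for all $\xi\in K$, with $c_1>0$ independent of $n_0$ and $c_0$. On the other hand, \eqref{r3}, Lemma~\ref{HS} and \eqref{space} give
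\[\big\|\big(\tilde S(t)-\tfrac12S(t^*-w)-\tfrac12S(t^*+w)\big)Q^{1/2}\big\|_\HS\le C\Big(\frac1{n^2}+\frac{h^2}t\Big)t^{-\kappa}\le C\Big(\frac1{n_0}+c_0\Big)\eps\,t^{-1-\kappa}.\]
For $n_0$ large and $c_0$ small, the claim follows from \eqref{kernel} and Chebyshev's inequality. We fix $n_0$, $c_0$ and $\eps_1=\tau_0/(4n_0)$.

\emph{Step 2: the case $h^2>c_0\dt$.} Take $B=\Id-P_h$. Then $B\tilde S(t)=0$, and by Lemma~\ref{geom}(b),
\[M_\sigma(B)\ge c\int_0^{\tau_0}1\wedge\Big(|\sigma|t^{-\kappa}\big(1\wedge\tfrac\eps t\big)\Big)^2dt .\]
If $|\sigma|\le\eps^\kappa$, the integral over $(0,\eps)$ equals $\psi_\eps(\sigma)$. Otherwise the integrand equals $1$ for $t\le(\eps|\sigma|)^{1/(1+\kappa)}$, so the integral is at least $\tau_0\psi_\eps(\sigma)$. By \eqref{M}, the proposition holds with $\phi=\phi_B$. From now on let $h^2\le c_0\dt$, so that $\dt\le\eps\le2\dt$.

\emph{Step 3: small jumps.} Let $B=(\Id-S(\vartheta\eps))^{1/2}$. We show that $\vartheta,\sigma_0\in(0,1]$ can be chosen, independently of $h$ and $\dt$, such that
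\begin{equation}\label{small}
M_\sigma(B)\ge c\,\psi_\eps(\sigma)\qquad\text{for }|\sigma|\le\sigma_0\eps^\kappa.
\end{equation}
By Lemma~\ref{geom}(a), the first term of $M_\sigma(B)$ is at least $c\int_0^{\vartheta\eps}1\wedge(\sigma^2t^{-2\kappa})\,dt$. For the second term we use $|Bv|^2\le\vartheta\eps|A^{1/2}v|^2$.

Let $\kappa<1/2$. Then \eqref{r1} and Lemma~\ref{HS} with exponent $1/2$ give $\|A_h^{1/2}\tilde S(t)Q^{1/2}\|_\HS\le Ct_n^{-1/2-\kappa}$ on $[t_{n-1},t_n)$. Since $|A^{1/2}v|=|A_h^{1/2}v|$ on $V_h$ and $\sum_n\dt\,t_n^{-1-2\kappa}\le C\eps^{-2\kappa}$, we obtain
\[M_\sigma(B)\ge\big(c\,\vartheta^{1-2\kappa}-C\vartheta\big)\,\sigma^2\eps^{1-2\kappa}\qquad\text{for }|\sigma|\le(\vartheta\eps)^\kappa,\]
with $c,C$ independent of $\vartheta$. In this range $\psi_\eps(\sigma)\le C\sigma^2\eps^{1-2\kappa}$. So \eqref{small} holds for small $\vartheta$ and $\sigma_0=\vartheta^\kappa$.

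Let $\kappa\ge1/2$ and take $\vartheta=1$. By \eqref{op}, $\|B\tilde S(t)Q^{1/2}\|_\HS\le C\eps^{-\kappa}$ for $t\le\eps$. For $t>\eps$ this norm is at most
\[\rho(t)+\|BS(t/2)\|\,\|S(t/2)Q^{1/2}\|_\HS\le C(\eps/t)^{1/2}t^{-\kappa}.\]
Thus $M_\sigma(B)\ge c\,\psi_\eps(\sigma)-C\sigma^2\eps^{1-2\kappa}$ for $|\sigma|\le\eps^\kappa$. For $|\sigma|\le\sigma_0\eps^\kappa$ we have
\[\psi_\eps(\sigma)\ge\sigma^2\eps^{1-2\kappa}\int_0^1\min(\sigma_0^{-2},s^{-2\kappa})\,ds .\]
The last integral tends to infinity as $\sigma_0\to0$. Hence \eqref{small} holds for small $\sigma_0$.

\emph{Step 4: large jumps.} Define $\delta>0$ by $c_1\sigma_0=3\delta(2n_0)^{1+\kappa}$. By a theorem of Lasry and Lions \cite{LL}, every bounded uniformly continuous function on $H$ is a uniform limit of functions in $C_b^{1,1}(H)$. Approximate $3\wedge(\dist(\cdot,\cC)/\delta)$ in this way within $1/4$. Compose the result with a smooth function $\R\to[0,1]$ which is $0$ below $3/2$ and $1$ above $5/2$. We obtain $\chi\in C^{1,1}_b(H)$, independent of $h$ and $\dt$, with
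\[0\le\chi\le1,\qquad\chi=0\ \text{ on }\{\dist(\cdot,\cC)\le\delta\},\qquad\chi=1\ \text{ on }\{\dist(\cdot,\cC)\ge3\delta\}.\]
As $0\in\cC$, the difference $D\chi(y+x)-D\chi(x)$ vanishes when $|x|,|y|<\delta/2$. Its norm is always at most $C(1\wedge|y|)$. For $|y|\ge\delta/2$ we have $[\chi(y+\cdot\,)-\chi]\le2\|\chi\|_{1,1}$. It follows that $\chi$ satisfies \eqref{adm}.

Since $\sigma g\in\cC$, we have $\chi(\sigma g)=0$ and $\chi(\sigma\tilde g)\le\one_{\{|\sigma||\tilde g-g|>\delta\}}$. Therefore
\begin{equation}\label{chi}
0\le J_\sigma(\chi)\le CW_\sigma\qquad\text{for all }\sigma .
\end{equation}
Let $|\sigma|>\sigma_0\eps^\kappa$ and put $t_\sigma=2n_0(\eps|\sigma|/\sigma_0)^{1/(1+\kappa)}$. Then $t_\sigma\wedge\frac{\tau_0}2\ge2n_0\eps$ and $\psi_\eps(\sigma)\le1\wedge t_\sigma$. For $n_0\eps\le t\le t_\sigma\wedge\frac{\tau_0}2$, the estimate \eqref{away} and the choice of $\delta$ show that $\chi(\sigma\tilde g(t,\xi))=1$ on half of $K$. Hence
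\begin{equation}\label{big}
J_\sigma(\chi)\ge c\,\big(t_\sigma\wedge\tfrac{\tau_0}2\big)\ge c\,\psi_\eps(\sigma)\qquad\text{for }|\sigma|>\sigma_0\eps^\kappa.
\end{equation}

To conclude, let $B$ be as in Step 3 and put $\phi=\phi_B+C_1\chi$. By \eqref{Lbound}, $J_\sigma(\phi_B)\ge-C\psi_\eps(\sigma)$ for all $\sigma$. For a sufficiently large constant $C_1$, both assertions now follow from \eqref{M}, \eqref{small}, \eqref{chi} and \eqref{big}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
The upper bounds are contained in Theorem~\ref{upper}. For the lower bounds we dilate the noise until $Y_u$ is small.

Let $L\ge1$. By \eqref{trunc}, $X_T/L$ and $X_h^N/L$ are the exact and the numerical solution for the data $(\nu_L,b_L,x_0/L)$. Here $\nu_L$ is the image of $\nu$ under $\sigma\mapsto\sigma/L$, and
\[b_L=\frac1L\Big(b+\int_{1<|\sigma|\le L}\sigma\,\nu(d\sigma)\Big).\]
Let $\Psi_L$, $\cL$ and $Y_u$ refer to these data. The monotonicity of $\psi_\eps(\sigma)/\sigma^2$ gives $\Psi_L(\eps)\ge L^{-2}\Psi(\eps)$. By dominated convergence,
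\[\eta_L:=|x_0|/L+|b_L|+\Psi_L(1)+\Psi_L(1)^{1/2}\longrightarrow0\qquad\text{as }L\to\infty .\]
We estimate separately the drift in $Y_u$, the probability of a jump in $\cS^c$, and the $L^2$-norm of the compensated integrals. By \eqref{mass} this gives $\E[1\wedge|Y_u|]\le C\eta_L$, uniformly in $u$, $h$ and $\dt$.

Take $\phi$ from Proposition~\ref{test}. Since $D\phi(0)=0$, we have $\cL\phi\ge c\Psi_L(\eps)$. Theorem~\ref{errorRep}, \eqref{Lbound} and \eqref{adm} yield
\begin{align*}
\E\phi(X_h^N/L)-\E\phi(X_T/L)&=\cL\phi+\int_0^1\E\,\cL\big(\phi(Y_u+\cdot\,)-\phi\big)\,du\\
&\ge c\,\Psi_L(\eps)-C\eta_L\big(\Psi_L(\eps)+\eta_L\eps_*\big).
\end{align*}
The constants do not depend on the data, so we may fix $L$ with $C\eta_L\le c/4$. As $\kappa>0$, \eqref{PsiLow} shows that $\eps_*=o(\Psi_L(\eps))$. For small $\eps$ the right side is therefore at least $\frac c2L^{-2}\Psi(\eps)$. Since $\|\phi(\cdot/L)\|_{1,1}\le C$, the lower bound for the weak error follows.

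For the mean square error we repeat the argument after the substitution \eqref{subst}, with $\phi(x)=1-\e^{-|x|^2}$. Then $J_\sigma(\phi)\ge\frac12W_\sigma\ge c\,\psi_\eps(\sigma)$, and $\phi(x/L)\le1\wedge|x|^2$.
\end{proof}

\begin{ex}
Consider white noise, $Q=\Id$, so that $\kappa=d/4$. Let $0<p<\min(2,4/d)$ and $p_d=4/(4+d)$. Splitting the integral in \eqref{psi} at $|\sigma|=\eps^\kappa$ and $|\sigma|=1/\eps$, we find the following exact sizes of the weak error.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
\nu(d\sigma)&p<p_d&p=p_d&p>p_d\\\hline
|\sigma|^{-1-p}\,d\sigma&\eps^p&\eps^{p_d}\log(1/\eps)&\eps^{1-pd/4}\\
|\sigma|^{-1-p}\one_{[-1,1]}(\sigma)\,d\sigma&\eps^{p_d}&\eps^{p_d}\log(1/\eps)&\eps^{1-pd/4}
\end{array}\]
For nonzero compound Poisson noise with integrable jumps the size is $\eps^{p_d}$. On an interval this is $h^{8/5}+(\dt)^{4/5}$. By \eqref{PsiLow}, no $\nu\neq0$ gives a better order.
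\end{ex}

\begin{rem}
\begin{itemize}
\item[(i)] The supremum in Theorem~\ref{lower} does not change if it is taken over smooth functions of finitely many coordinates with bounded derivatives. These belong to the class of test functions in \cite{LS}. Indeed, composing $\varphi$ with finite rank projections and mollifying does not increase $\|\varphi\|_{1,1}$ and gives a pointwise approximation of $\varphi$.
\item[(ii)] The order cannot be improved for individual test functions either. Take step sizes with $\eps_j\to0$ and positive numbers $\delta_j=o(\Psi(\eps_j))$. By (i) and the uniform boundedness principle there is a single $\varphi\in C_b^2(H)$ whose weak error is not $O(\delta_j)$.
\item[(iii)] Under (H1), condition \eqref{AssNu} is necessary for the existence of $X_T$ in $H$. The L\'evy measure of $X_T$ is $\mu\circ f^{-1}$, and it must integrate $1\wedge|x|^2$. By Lemma~\ref{geom}(a) this forces $\Psi(1)<\infty$.
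\end{itemize}
\end{rem}

\appendix
\section{Proof of Lemma~\ref{geom}}\label{appA}
Let $\Gamma(u,y)=(4\pi u)^{-d/2}\e^{-|y|^2/(4u)}$. The function
\[G^{\tau,\xi}(u,y,z):=\tau^{d/2}G(\tau u,\xi+\sqrt\tau y,\xi+\sqrt\tau z)\]
is the Dirichlet heat kernel of $\cO'=(\cO-\xi)/\sqrt\tau$. By the maximum principle,
\[0\le\Gamma(u,y-z)-G^{\tau,\xi}(u,y,z)\le C\dist(z,\partial\cO')^{-d}.\]
Both kernels solve $2\partial_uU=(\Delta_y+\Delta_z)U$. Interior estimates therefore give
\begin{equation}\label{blow}
G^{\tau,\xi}(u,y,z)\longrightarrow\Gamma(u,y-z)\quad\text{in }C^\infty_{\rm loc}\big((0,\infty)\times\R^{2d}\big)\text{ as }\tau\to0,\text{ uniformly in }\xi\in K.
\end{equation}
In particular, for $\xi\in K$ and small $t$,
\begin{equation}\label{band}
\sum_k\big(\e^{-3t\lambda_k}-\e^{-4t\lambda_k}\big)e_k(\xi)^2=G(3t,\xi,\xi)-G(4t,\xi,\xi)\ge c\,t^{-d/2}.
\end{equation}
For all $\xi\in\cO$ we have $\sum_{\lambda_k\le\lambda}e_k(\xi)^2\le\e\,G(1/\lambda,\xi,\xi)\le C\lambda^{d/2}$. Dyadic summation, as in Lemma~\ref{HS}, yields
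\begin{equation}\label{point}
|g(t,\xi)|\le Ct^{-\kappa},\qquad|A^{\beta/2}G(t,\cdot,\xi)|\le Ct^{-\beta/2-d/4}.
\end{equation}

\emph{Proof of (a).} The square of the left side is at least $\sum_k(1-\e^{-t\lambda_k})\e^{-2t\lambda_k}\lambda_k^{-\beta}e_k(\xi)^2$. Now use $\lambda^{-\beta}\ge c\,t^\beta\e^{-t\lambda}$ and \eqref{band}.

\medskip
\emph{Proof of (b).} Let $F=Ag(t,\xi)$, so that $F(\eta)=\langle Ag(t/2,\xi),G(t/2,\cdot,\eta)\rangle$. From $x^{1-\beta/2}\e^{-x}\ge c(\e^{-3x}-\e^{-4x})$ and \eqref{band} we get
\[F(\xi)=\sum_k\lambda_k^{1-\beta/2}\e^{-t\lambda_k}e_k(\xi)^2\ge c\,t^{-1-\kappa-d/4}.\]
By \eqref{point}, $|Ag(t/2,\xi)|\le Ct^{-1}|g(t/4,\xi)|\le Ct^{-1-\kappa}$. For $|\eta-\xi|\le\sqrt t$ and small $t$, \eqref{blow} gives
\[|G(t/2,\cdot,\eta)-G(t/2,\cdot,\xi)|^2=G(t,\eta,\eta)-2G(t,\eta,\xi)+G(t,\xi,\xi)\le Ct^{-d/2}\,|\eta-\xi|/\sqrt t .\]
Hence $F\ge c\,t^{-1-\kappa-d/4}$ on a ball $B(\xi,\ell)\subset\cO$ with $\ell=c_2\sqrt t$, where $c_2>0$ is a small constant.

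This ball contains disjoint open balls $B(\eta_i,\ell')$ of radius $\ell'\asymp h\wedge\ell$ and total volume at least $c\ell^d$, each lying in one simplex. If $h\le\ell/2$, take the balls given by (H2) in all simplices which meet $B(\xi,\ell/2)$. If $h>\ell/2$, take a simplex containing $\xi$ and shrink it, together with its ball, towards $\xi$ by the factor $\ell/(2h)$.

Fix a nonzero $\zeta_0\in C_c^\infty(B(0,1))$ with $\zeta_0\ge0$, and let $\zeta=\sum_i\zeta_0((\cdot-\eta_i)/\ell')$. Then $\int\zeta\ge c\ell^d$ and $|\Delta\zeta|\le C\ell^{d/2}/\ell'^2$. Functions in $V_h$ are affine on each $B(\eta_i,\ell')$, so $\Delta\zeta$ is orthogonal to $V_h$. Therefore
\[|(\Id-P_h)g(t,\xi)|\ge\frac{\langle g(t,\xi),-\Delta\zeta\rangle}{|\Delta\zeta|}=\frac{\langle F,\zeta\rangle}{|\Delta\zeta|}\ge c\,t^{-1-\kappa-d/4}\,\ell^{d/2}\ell'^2\ge c\,t^{-\kappa}\Big(1\wedge\frac{h^2}t\Big).\]

\emph{Proof of (c).} Suppose that no $c$ and $\tau_0$ work. Then there are $\xi_j\in K$, positive numbers $\tau_j\to0$ and $\delta_j\to0$, and $\sigma_j\in\R$, $s_j>0$, $z_j\in(\cO-\xi_j)/\sqrt{\tau_j}$ such that
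\[\big|\tfrac12g((1-\delta_j)\tau_j,\xi_j)+\tfrac12g((1+\delta_j)\tau_j,\xi_j)-\sigma_jg(s_j\tau_j,\xi_j+\sqrt{\tau_j}z_j)\big|=o(\delta_j^2\tau_j^{-\kappa}).\]
Fix $u\ge1$ and $y\in\R^d$, and take the inner product with $A^{\beta/2}G(u\tau_j,\cdot,\xi_j+\sqrt{\tau_j}y)$. Write $G_j=G^{\tau_j,\xi_j}$. By \eqref{point} and $\kappa+\beta/2+d/4=d/2$ we obtain
\begin{equation}\label{rel}
U_j(u,y):=\sigma_jG_j(u+s_j,y,z_j)=\tfrac12G_j(u+1-\delta_j,y,0)+\tfrac12G_j(u+1+\delta_j,y,0)+o(\delta_j^2).
\end{equation}
In particular $U_j(u,y)\to\Gamma(u+1,y)$, and $\sigma_j>0$ for large $j$.

We first show that $(s_j,z_j)$ is bounded. Define $U_j$ by the same formula for all $u>-s_j$ and by zero for $u\le-s_j$. It is a nonnegative solution of the heat equation away from its pole $(-s_j,z_j)$. Suppose that $s_j+|z_j|\to\infty$ along a subsequence. Then, for each $\ell\ge1$, $U_j$ eventually solves the heat equation in $(-4\ell^2,\infty)\times B(0,2\ell)$. For nonnegative solutions in this cylinder, the parabolic Harnack inequality \cite{Mo} gives $U_j(1,0)\le C_dU_j(1+\ell^2,0)$, with $C_d$ depending only on $d$. In the limit $\Gamma(2,0)\le C_d\Gamma(2+\ell^2,0)$, which is false for large $\ell$.

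We may thus assume that $(s_j,z_j)\to(s,z)$ with $s\ge0$. By \eqref{blow} and \eqref{rel}, $\sigma_j$ converges to some $\sigma$, and $\sigma\Gamma(1+s,y-z)=\Gamma(2,y)$ for all $y$. Hence $(\sigma,s,z)=(1,1,0)$. Put $\varrho_j=|\sigma_j-1|+|s_j-1|+|z_j|+\delta_j^2$. Along a subsequence,
\[\varrho_j^{-1}(\sigma_j-1,\,s_j-1,\,z_j,\,\delta_j^2)\longrightarrow(v_0,v_1,v_2,v_3)\ne0 .\]
In \eqref{rel} take $u=1$, subtract $G_j(2,y,0)$ and divide by $\varrho_j$. Taylor's formula and \eqref{blow} give
\[v_0\Gamma+v_1\partial_u\Gamma-v_2\cdot\nabla\Gamma=\tfrac12v_3\,\partial_u^2\Gamma\qquad\text{at }(2,y),\text{ for all }y\in\R^d.\]
Taking Fourier transforms, we get $v_0-v_1|\omega|^2-i\,v_2\cdot\omega-\frac12v_3|\omega|^4=0$ for all $\omega\in\R^d$. So all $v_i$ vanish, a contradiction.\qed

\section{Extension to $\beta=\alpha$ and to general square integrable noise}\label{appB}

\begin{prop}
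Assume (A2), $\Tr A^{-\alpha}<\infty$ and that $A^{\alpha/2}Q^{1/2}$ is bounded. Then, for every L\'evy measure $\nu$, the estimate of Theorem~\ref{upper} holds with $\kappa=0$ and with both $\eps$ and $\eps_*$ replaced by $\eps\sqrt{\log(\e/\eps)}$.
\end{prop}
\begin{proof}
The trace condition makes Lemma~\ref{HS}, and hence \eqref{op}, valid with $\kappa=0$. In view of the case $\beta>\alpha$ in the proof of Theorem~\ref{upper}, it suffices to show that $\int_\eps^T\rho(t)\,dt\le C\eps\sqrt{\log(\e/\eps)}$.

We have $\rho(t)\le C\|R(t)A^{-\alpha/2}\|_\HS$. On the modes with $\lambda_k\le1/t$ we use \eqref{eig}. The remaining operator $A^{-\alpha/2}\one_{(1/t,\infty)}(A)$ has singular values $s_k\le\min(t,1/\lambda_k)^{\alpha/2}$. We use it in place of $Q^{1/2}$ in Horn's inequality and in the derivation of \eqref{op}. For $t\ge\eps$ the two parts give
\[\rho(t)^2\le C\,\frac{\eps^2}{t^2}\sum_k\lambda_k^{-\alpha}\min\big\{(t\lambda_k)^{\alpha\wedge2},(t\lambda_k)^{-2}\big\}.\]
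Thus $\int_\eps^Tt\rho(t)^2dt\le C\eps^2\Tr A^{-\alpha}$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

For the Laplacian the trace condition forces $\alpha>d/2$. One can then lower $\alpha$ to $d/2$, and Theorem~\ref{upper} applies with no logarithm.

Our last result removes the logarithm from the estimate of \cite{KLS} at all orders below one, for noise which need not be impulsive and for unbounded test functions.

\begin{prop}
Let $0<\kappa<1/2$. Replace $Q^{1/2}Z$ by a centred square integrable L\'evy process in $D(A^{-\kappa})$ without Gaussian part. Assume (A2) and, as in \cite{LS}, $\|A^{1/2}R_h(t)\|\le Ch/t$. Then the weak error is $O(\eps^{1-2\kappa})$ for every differentiable $\varphi$ with Lipschitz gradient.
\end{prop}
\begin{proof}
Let $\Lambda$ be the L\'evy measure of the noise. Lemma~\ref{scalar} gives $\|A^{1/2}\tilde S(t)\|\le Ct^{-1/2}$, and also $\|A^{1/2}R(t)\|\le C\eps^{1/2}/t$ for $t\ge\eps$. By $|A^\kappa v|\le|A^{1/2}v|^{2\kappa}|v|^{1-2\kappa}$ and self-adjointness,
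\[\|S(t)A^\kappa\|+\|\tilde S(t)A^\kappa\|\le Ct^{-\kappa},\qquad\|R(t)A^\kappa\|\le C\eps^{1-\kappa}/t\quad\text{for }t\ge\eps .\]
Theorem~\ref{errorRep} holds with $\mu=dt\,\Lambda(dz)$, $f=S(t)z$, $\tilde f=\tilde S(t)z$ and $\cS$ the whole space. The proof is the same, since $\varphi$ has quadratic growth and the truncations now converge in $L^2$. Here $|\tilde a-a|\le C\eps|x_0|$, and $\E|D\varphi(Y_u)|$ is bounded. By the mean value theorem, the weak error is at most a constant multiple of
\[\eps+\int|A^{-\kappa}z|^2\,\Lambda(dz)\,\Big(\int_0^\eps t^{-2\kappa}\,dt+\eps^{1-\kappa}\int_\eps^\infty t^{-1-\kappa}\,dt\Big)=O(\eps^{1-2\kappa}).\qedhere\]
\end{proof}

\end{document}
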